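\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\sT}{\mathsf T}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Positivity of Hirzebruch and Todd classes]{Positivity of Hirzebruch and Todd classes of Schubert cells in Grassmannians}
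\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aluffi, Mihalcea, Sch\"urmann and Su gave a Demazure--Lusztig recursion for the Hirzebruch classes of Schubert cells. We prove positivity theorems for these classes in Grassmannians. The specialization at $y=0$ is effective, and we determine its support in the Schubert basis. It follows that the Todd class of every Schubert variety in a Grassmannian is effective, and that each Schubert subvariety occurs in it with coefficient at least $1$. This is the Todd analogue of Huh's theorem on Chern--Schwartz--MacPherson classes. The proof combines the higher Gaudin Hamiltonians with a total positivity criterion for Grothendieck expansions. We also prove that the Chevalley coefficients of the Hirzebruch classes are nonnegative for $-1\le y\le0$, and that all homogeneous components have positive degree for every $y<0$. Examples show that effectivity fails for cells in other flag manifolds.
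\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a complex projective manifold and $Z\subseteq X$ a locally closed subvariety. Brasselet, Sch\"urmann and Yokura \cite{BSY} associate to $Z$ its (normalized) \emph{Hirzebruch class}
\[ Td_{y,*}(Z)\in H_*(X;\Q)[y]. \]
Its value at $y=-1$ is the Chern--Schwartz--MacPherson (CSM) class of $Z$. If $Z$ is a Schubert variety in a flag manifold, its value at $y=0$ is the Todd class $td_*(\cO_Z)$.

For the Schubert cells in $G/B$, the main theorem of Aluffi, Mihalcea, Sch\"urmann and Su \cite[Theorem 1.1]{AMSS} is the recursion
\begin{equation}\label{E:rec}
Td_{y,*}(X(ws_i)^\circ)=\bigl(Td_y(T_{p_i})\,\partial_i-\mathrm{id}\bigr)\,Td_{y,*}(X(w)^\circ)\qquad(ws_i>w).
\end{equation}
By push-forward it determines the classes in every $G/P$. It gives no information on signs, since it involves a subtraction and the expansion of $Td_y$ involves Bernoulli numbers. At $y=-1$ the classes are nevertheless effective. For Grassmannians this was conjectured by Aluffi and Mihalcea \cite{AM} and proved by Huh \cite{Huh}; for all $G/P$ it was proved in \cite{shadows}.

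In this paper we prove positivity for the classes \eqref{E:rec} away from $y=-1$. Let $X_\lambda^\circ\subseteq\Gr(k,n)$ be the Schubert cell of dimension $|\lambda|$ indexed by a partition $\lambda$, and let $X_\lambda$ be its closure. Write
\[
Td_{y,*}(X_\lambda^\circ)=\sum_{\mu\subseteq\lambda}a_{\mu,\lambda}(y)\,[X_\mu],\qquad
td_*(\cO_{X_\lambda})=\sum_{\mu\subseteq\lambda}t_{\mu,\lambda}\,[X_\mu].
\]
A class is \emph{effective} if its Schubert coefficients are nonnegative. The coefficient of the point is $a_{\emptyset,\lambda}(y)=(-y)^{|\lambda|}$, so the relevant range is $y\le0$. Our main result is the following.

\begin{theorem}[cf.\ \S\ref{s:main}]\label{thm:main}
Let $X_\mu\subseteq X_\lambda$ be Schubert varieties in a Grassmannian. Then:

(a) $a_{\mu,\lambda}(0)>0$ if $\mu\neq\emptyset$. In particular, $Td_{0,*}(X_\lambda^\circ)$ is effective.

(b) $t_{\mu,\lambda}\ge1$. In particular, the Todd class of $X_\lambda$ is effective.

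(c) As a polynomial in $-y$, $a_{\mu,\lambda}(y)$ has degree $|\lambda|-|\mu|$ and leading coefficient $t_{\mu,\lambda}$.

\noindent Thus $Td_{y,*}(X_\lambda^\circ)$ is effective whenever $-y\ge0$ is sufficiently small or sufficiently large.
\end{theorem}

For the whole range of $y$, we obtain the next statement by removing the cancellations from \eqref{E:rec} after multiplication by the hyperplane class $H$.

\begin{theorem}[cf.\ \S\ref{s:y}]\label{thm:chev}
(a) Write $H\cap Td_{y,*}(X_\lambda^\circ)=\sum_{\nu\subsetneq\lambda}N_{\nu,\lambda}(y)\,Td_{y,*}(X_\nu^\circ)$. Then $N_{\nu,\lambda}(y)\ge0$ for $-1\le y\le0$.

(b) For all real $y<0$ and $0\le m\le|\lambda|$, we have $\int H^m\cap Td_{y,*}(X_\lambda^\circ)>0$.
\end{theorem}

Apart from Huh's theorem, the closest earlier results that we know concern degrees at $y=0$. The Hilbert polynomial of $X_\lambda$, evaluated at $t-1$, is the order polynomial of the diagram $\lambda$. Fomin and Kirillov \cite{FK} proved that its coefficients are nonnegative, and Ferroni, Morales and Panova \cite{FMP} extended this to skew diagrams. In our notation, the first result says that $\sum_{|\mu|=m}\deg(X_\mu)\,a_{\mu,\lambda}(0)\ge0$. Theorem \ref{thm:main} says that every term of this sum is nonnegative. The second result is equivalent to the case $y=0$ of Theorem \ref{thm:chev}(a). Effectivity of a Todd class is a delicate property; for instance, it fails for permutohedral varieties of large dimension \cite{CL}.

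In view of \cite{shadows}, one might hope that Hirzebruch classes of Schubert cells are effective for all $G/P$ and all $y\le0$. This is false: in \S\ref{s:other} we give counterexamples in $\Fl(6)$ and in an orthogonal Grassmannian. For ordinary Grassmannians we expect effectivity for every $y\le0$, but we have not proved it; see Conjecture \ref{conj}. We work non-equivariantly, since the equivariant coefficients are power series with terms of both signs already for $\PP^1$.

We outline the proof of Theorem \ref{thm:main}. The number $a_{\mu,\lambda}(0)$ is the coefficient of the Grothendieck polynomial $G_\lambda(z)$ in the Schur polynomial $s_\mu(x)$, where
\begin{equation}\label{E:log}
x_i=-\log(1-z_i)=\int_0^1\varphi_c(z_i)\,dc,\qquad \varphi_c(z):=\frac{z}{1-cz}.
\end{equation}
For a single $c$, the Grothendieck positivity of $s_\mu(\varphi_c(z))$ is contained in work of Lenart \cite{Lenart} (for $c=0$) and Yeliussizov \cite{Yel}. Since $s_\mu$ is not linear, \eqref{E:log} requires $m=|\mu|$ independent parameters $c_1,\dots,c_m$. This leads to a function on the symmetric group $S_m$, and we prove that it is positive definite (Theorem \ref{thm:pd}). For rectangular $\lambda$ we do this directly. The matrices attached to different $\lambda$ are combinations of higher Gaudin Hamiltonians, so by \cite{ALTZ} they commute and their joint eigenvalues are determinants. Pl\"ucker relations then carry the positivity from rectangles to all partitions (\S\ref{s:TP}).

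The connection between semidefinite Gaudin Hamiltonians and total positivity is due to Karp and Purbhoo \cite{KP} and to Karp, Mukhin and Tarasov \cite{KMT}. They deduce total positivity from semidefiniteness; we use the implication in both directions.

\section{Preliminaries}
\subsection{Hirzebruch classes of Schubert cells}\label{ss:Hirz}
Let $\Fl(n)$ be the manifold of complete flags $F_\bullet$ in $\C^n$, and set $x_i=c_1((F_i/F_{i-1})^*)$. The projection $p_i$ forgets $F_i$. We have $c_1(T_{p_i})=x_i-x_{i+1}$ and $\partial_if=p_i^*p_{i*}f=(f-s_if)/(x_i-x_{i+1})$. For a line bundle $L$ with first Chern class $x$,
\[ Td_y(L)=\frac{x\,(1+ye^{-(1+y)x})}{1-e^{-(1+y)x}}. \]
Put $q=-y$, and denote the Poincar\'e pairing by $\langle-,-\rangle$. We use the following facts from \cite[\S\S5--6]{AMSS}.

The operator in \eqref{E:rec} is adjoint to $\sT_i:=\partial_i\circ Td_y(T_{p_i})-\mathrm{id}$. The $\sT_i$ satisfy the braid relations and $(\sT_i+1)(\sT_i-q)=0$. Set $\sT_w=\sT_{i_1}\cdots\sT_{i_l}$ for a reduced word $w=s_{i_1}\cdots s_{i_l}$. Then \eqref{E:rec} is equivalent to
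\begin{equation}\label{E:dualrec}
\langle Td_{y,*}(X(w)^\circ),f\rangle=(\sT_wf)|_{x=0}\qquad(f\in H^*(\Fl(n))).
\end{equation}
Let $p:\Fl(n)\to\Gr(k,n)$ be the projection. If $p(X(w)^\circ)=X_\lambda^\circ$, then
\begin{equation}\label{E:push}
p_*Td_{y,*}(X(w)^\circ)=q^{\ell(w)-|\lambda|}\,Td_{y,*}(X_\lambda^\circ),\qquad \int Td_{y,*}(X_\lambda^\circ)=q^{|\lambda|}.
\end{equation}

The component of dimension $m$ of $Td_{y,*}(X_\lambda^\circ)$ is $(1+y)^{-m}$ times that of $td_*(MC_y(X_\lambda^\circ))$. Here the motivic Chern class $MC_y(X_\lambda^\circ)$ is a polynomial of degree $|\lambda|$ in $y$. Its constant term is $\cI_\lambda:=[\cO_{X_\lambda}(-\partial X_\lambda)]$, and its leading coefficient is the class of the dualizing sheaf $\omega_{X_\lambda}$. Finally, if $\cO^\nu$ is the class of the opposite Schubert variety of codimension $|\nu|$, then (see \cite{Brion})
\begin{equation}\label{E:dual}
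\langle td_*(\cI_\lambda),\ch(\cO^\nu)\rangle=\delta_{\lambda,\nu},\qquad [\cO_{X_\lambda}]=\sum_{\nu\subseteq\lambda}\cI_\nu.
\end{equation}

\subsection{Grothendieck polynomials}
Let $\Delta(z)=\prod_{1\le i<j\le k}(z_i-z_j)$. For a partition $\nu$ with at most $k$ parts, the symmetric Grothendieck polynomial is
\[ G_\nu(z)=\det\bigl(z_i^{\nu_j+k-j}(1-z_i)^{j-1}\bigr)/\Delta(z); \]
see \cite{IN}. Under $z_i=1-e^{-x_i}$ it maps to $\ch(\cO^\nu)\in H^*(\Gr(k,n))$ if $\nu_1\le n-k$, and to $0$ otherwise \cite{Buch}. Since $G_\nu=s_\nu+(\text{terms of higher degree})$, every symmetric power series $F(z_1,\dots,z_k)$ has a unique expansion
\[ F=\sum_\lambda g_\lambda(F)\,G_\lambda. \]
The coefficient $g_\lambda(F)$ depends only on the terms of $F$ of degree at most $|\lambda|$. The classes $s_\mu(x_1,\dots,x_k)$ are dual to the $[X_\mu]$, so \eqref{E:dual} gives
\begin{equation}\label{E:ag}
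a_{\mu,\lambda}(0)=g_\lambda\bigl(s_\mu(x_1,\dots,x_k)\bigr),\qquad x_i=-\log(1-z_i).
\end{equation}
We write $[z^a]$ for coefficient extraction and $\ell(\lambda)$ for the number of nonzero parts of $\lambda$.

\begin{lemma}\label{lem:g}
Let $F$ be a symmetric power series in $k$ variables.

(a) $g_\lambda(F)=\bigl[\prod_iz_i^{\lambda_i+k-i}\bigr]\ F\,\Delta(z)\prod_i(1-z_i)^{1-i}$.

(b) If $\ell(\lambda)<k$, then $g_\lambda(F)=g_\lambda(F|_{z_k=0})$, the latter computed in $k-1$ variables.

(c) If $\lambda=(b^k)$, then $g_\lambda(F)$ is the coefficient of $s_\lambda$ in the Schur expansion of $F\prod_i(1-z_i)^{1-k}$.
\end{lemma}
\begin{proof}
For $F=G_\nu$ the right side of (a) is $\det\bigl([z^{\lambda_i-\nu_j+j-i}](1-z)^{j-i}\bigr)$. If $\nu_r>\lambda_r$, the entries with $i\ge r\ge j$ vanish. If $\nu_r<\lambda_r$, the entries with $i\le r\le j$ vanish. In both cases the determinant is $0$. If $\nu=\lambda$, the matrix is unitriangular. This proves (a), and (b) follows by setting $z_k=0$.

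For (c), put $\widetilde F=F\prod_i(1-z_i)^{1-k}$. The series in (a) is $\widetilde F\Delta\prod_i(1-z_i)^{k-i}$. A monomial $\prod z_i^{n_i}$ of $\widetilde F\Delta$ can contribute only if $b\le n_i\le b+k-i$ for all $i$. The $n_i$ are distinct by antisymmetry, so $n_i=b+k-i$ for all $i$.
\end{proof}

\section{From rectangles to arbitrary partitions}\label{s:TP}
Call a symmetric series $F(z_1,\dots,z_k)$ \emph{determinantal} if
\[ F\,\Delta(z)=\det\bigl(f(z_1),\dots,f(z_k)\bigr) \]
for some column vector $f\in\R[[z]]^k$. The next statement is modeled on the classical test for total positivity by initial minors; see \cite{FZ}.

\begin{prop}\label{prop:TP}
Let $F$ be determinantal with $F(0)>0$. If $g_\lambda(F)\ge0$ for all rectangles $\lambda$ with at most $k$ rows, then $g_\lambda(F)\ge0$ for all partitions $\lambda$ with at most $k$ rows.
\end{prop}

For integers $a$ and $i$, define vectors in $\R^k$ by
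\[ v(a,i)=[z^{a+k-i}]\,(1-z)^{1-i}f(z),\qquad \widehat v(a,i)=\sum_{a'\le a}v(a',i). \]
The sum is finite. The definition and Lemma \ref{lem:g}(a) give
\begin{equation}\label{E:v}
\widehat v(a,i)=v(a+1,i+1),\qquad g_\lambda(F)=\det\bigl(v(\lambda_1,1),\dots,v(\lambda_k,k)\bigr).
\end{equation}

\begin{lemma}\label{lem:raise}
Let $\nu$ be a partition and $J\subseteq\{1,\dots,k\}$. Let $D(\nu,J)$ be the determinant whose $i$-th column is $\widehat v(\nu_i,i)$ for $i\in J$ and $v(\nu_i,i)$ for $i\notin J$. Then $D(\nu,J)=\sum_\kappa g_\kappa(F)$, summed over the partitions $\kappa\subseteq\nu$ with $\kappa_i=\nu_i$ for all $i\notin J$.
\end{lemma}
\begin{proof}
Expand the columns from right to left. In the last column, $v(a,k)=0$ for $a<0$. Suppose that column $i+1$ has become $v(\kappa_{i+1},i+1)=\widehat v(\kappa_{i+1}-1,i)$, and that $i\in J$. Subtracting column $i+1$ from column $i$ leaves $\sum_{\kappa_{i+1}\le\kappa_i\le\nu_i}v(\kappa_i,i)$.
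\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:TP}]
We use induction on $k$, the case $k=1$ being trivial. The series $F|_{z_k=0}$ is again determinantal. Indeed, $f(0)\ne0$ because $F(0)\ne0$. After acting by $SL_k(\R)$ we may assume that $f(0)$ is the last basis vector, and then $(f_1/z,\dots,f_{k-1}/z)$ represents $F|_{z_k=0}$. By Lemma \ref{lem:g}(b) and induction, $g_\kappa(F)\ge0$ whenever $\ell(\kappa)<k$.

Now let $\ell(\lambda)=k$ and $b=\lambda_1$, and let $r$ be the number of parts equal to $b$. We use induction on $b$, and for fixed $b$ descending induction on $r$. If $r=k$, then $\lambda$ is a rectangle. Otherwise put $u_i=v(\lambda_i,i)$, $e=v(b,r+1)$ and $o=v(1,k+1)$, and consider the ordered list
\[ u_1,\dots,u_r,\ e,\ u_{r+1},\dots,u_k,\ o. \]
Let $[\alpha,\beta]$ be the determinant of this list with the entries $\alpha$ and $\beta$ omitted. The three-term Pl\"ucker relation for $u_1,e,u_{r+1},o$ is
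\begin{equation}\label{E:Pl}
[u_1,u_{r+1}]\,[e,o]=[u_1,e]\,[u_{r+1},o]+[u_1,o]\,[e,u_{r+1}].
\end{equation}
Let $\theta=(\lambda_{r+2}-1,\dots,\lambda_k-1,0)$, a sequence of length $k-r$. By \eqref{E:v},
\begin{align*}
[e,o]&=g_\lambda(F),\\
[u_{r+1},o]&=g_{(b^{r+1},\lambda_{r+2},\dots,\lambda_k)}(F),\\
[u_1,o]&=D\bigl(((b-1)^r,\lambda_{r+1},\dots,\lambda_k),\{1,\dots,r\}\bigr),\\
[u_1,e]&=D\bigl((\lambda_2-1,\dots,\lambda_k-1,0),\{1,\dots,k\}\bigr),\\
[e,u_{r+1}]&=D\bigl((b^r,\theta),\{r+1,\dots,k\}\bigr),\\
[u_1,u_{r+1}]&=D\bigl(((b-1)^r,\theta),\{1,\dots,k\}\bigr).
\end{align*}
The second line is nonnegative by the induction on $r$. By Lemma \ref{lem:raise}, the third is nonnegative by the induction on $b$, and the last three are sums of terms $g_\kappa(F)\ge0$ with $\ell(\kappa)<k$. The last sum includes $g_\emptyset(F)=F(0)$, so it is strictly positive. Hence \eqref{E:Pl} gives $g_\lambda(F)\ge0$.
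\end{proof}

\section{A positive definite function on the symmetric group}\label{s:pd}
For $c=(c_1,\dots,c_m)\in\R^m$ and $\pi\in S_m$, define the symmetric series
\[ P_c(\pi)=\prod_{\gamma}\Bigl(\sum_i\prod_{j\in\gamma}\varphi_{c_j}(z_i)\Bigr), \]
where $\gamma$ runs over the cycles of $\pi$, including the fixed points. By Lemma \ref{lem:g}(b), $g_\lambda(P_c(\pi))$ may be computed with any number $k\ge\ell(\lambda)$ of variables. It is a polynomial in $c$. A function $\psi:S_m\to\R$ is called \emph{positive definite} if the matrix $(\psi(\tau\sigma^{-1}))_{\sigma,\tau\in S_m}$ is symmetric and positive semidefinite.

\begin{theorem}\label{thm:pd}
For every partition $\lambda$ and every $c\in[0,1]^m$, the function $\pi\mapsto g_\lambda(P_c(\pi))$ is positive definite.
\end{theorem}

The matrix is symmetric because $P_c(\pi^{-1})=P_c(\pi)$. We first prove semidefiniteness for rectangles.

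\subsection{Rectangles}
Fix $r\ge1$. Let $E=\C^r$ with its standard Hermitian form, and let $Z\in\End(E)$ be a matrix of variables. Let $U$ be a finite dimensional Hermitian space. A formal power series $\Phi(Z)$ with values in $\End(U)$ is \emph{completely positive} if, for each $d$, its part of degree $d$ is a finite sum of terms
\[ L^*Z^{\otimes d}L,\qquad L:U\to E^{\otimes d}\text{ linear}. \]
This property is preserved by tensoring with $Z$, and by $\Phi\mapsto B^*\Phi B$ for a constant linear map $B$. For $a\in\R$ put
\[ (R_a\Phi)(Z)=\det(1-aZ)^{1-r}\,\Phi(\varphi_a(Z)). \]
We have $R_aR_b=R_{a+b}$, because
\begin{equation}\label{E:cocycle}
\varphi_b(\varphi_a(Z))=\varphi_{a+b}(Z),\qquad (1-aZ)(1-b\varphi_a(Z))=1-(a+b)Z.
\end{equation}
The number $r-1$ in the exponent is the usual threshold for the Schur positivity of the powers of $\det(1-Z)^{-1}$. Partial traces are used for a similar purpose in \cite{KMT}.

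\begin{lemma}\label{lem:flow}
For $a\ge0$, the operator $R_a$ preserves complete positivity.
\end{lemma}
\begin{proof}
We have $R_a=\exp(a\cD)$, where $\cD\Phi$ is the derivative of $\Phi$ in the direction $Z^2$, plus $(r-1)\tr(Z)\Phi$. The operator $\cD$ raises degrees by one and commutes with $\Phi\mapsto L^*\Phi L$. So it suffices to show that $\cD(Z^{\otimes d})$ is completely positive.

Let $Y=\sum_{j\le d}(j,d+1)$ be the Jucys--Murphy element, acting on $E^{\otimes(d+1)}$. Then
\[ \cD(Z^{\otimes d})=\tr_{d+1}\bigl((Y+r-1)Z^{\otimes(d+1)}\bigr), \]
where $\tr_{d+1}$ is the trace over the last factor. The operator $Y$ is self-adjoint. By Schur--Weyl duality its eigenvalues are contents of boxes in diagrams with at most $r$ rows, so they are at least $1-r$. Thus $Y+r-1$ has a semidefinite square root $B$. This is a polynomial in $Y$, so it commutes with $Z^{\otimes(d+1)}$. Define $L_i(u)=B(u\otimes e_i)$, where $e_1,\dots,e_r$ is the standard basis of $E$. Then $\cD(Z^{\otimes d})=\sum_iL_i^*Z^{\otimes(d+1)}L_i$.
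\end{proof}

\begin{lemma}\label{lem:CP}
Let $\beta\ge0$ and $c_1,\dots,c_m\in[0,\beta]$. Then the series
\[ \Phi_{c,\beta}(Z)=\det(1-\beta Z)^{1-r}\,\varphi_{c_1}(Z)\otimes\dots\otimes\varphi_{c_m}(Z) \]
is completely positive.
\end{lemma}
\begin{proof}
For $m=0$ the series is $R_\beta(1)$. For $m>0$, permute the factors so that $a=c_1$ is the smallest of the $c_j$, and let $c'=(c_2-a,\dots,c_m-a)$. By \eqref{E:cocycle},
\[ \Phi_{c,\beta}=R_a\bigl(Z\otimes\Phi_{c',\beta-a}\bigr). \]
The claim follows by induction on $m$ and Lemma \ref{lem:flow}.
\end{proof}

\begin{prop}\label{prop:rect}
Theorem \ref{thm:pd} holds for $\lambda=(b^r)$.
\end{prop}
\begin{proof}
Let $\xi=\sum_\sigma\xi_\sigma\sigma\in\R[S_m]$ act on $E^{\otimes m}$, and put $\Psi(Z)=\tr(\xi^*\Phi_{c,1}(Z)\xi)$. By Lemma \ref{lem:CP}, the part of $\Psi$ of degree $d$ is $\tr(B_dZ^{\otimes d})$ for a semidefinite operator $B_d$ on $E^{\otimes d}$. Since $\Psi$ is invariant under conjugation, we may average $B_d$ over the unitary group, and so assume that it commutes with $GL(E)$. Schur--Weyl duality then shows that $\Psi$ is a nonnegative combination of Schur polynomials in the eigenvalues of $Z$. On the other hand,
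\[ \Psi(\diag(z_1,\dots,z_r))=\prod_{i=1}^r(1-z_i)^{1-r}\sum_{\sigma,\tau}\xi_\sigma\xi_\tau P_c(\tau\sigma^{-1}). \]
By Lemma \ref{lem:g}(c), the coefficient of $s_\lambda$ in this series is $\sum\xi_\sigma\xi_\tau\,g_\lambda(P_c(\tau\sigma^{-1}))$.
\end{proof}

\subsection{Higher Gaudin Hamiltonians}
Let $M$ be an $N\times N$ matrix of variables, and let $s_\nu(M)$ be the Schur polynomial of its eigenvalues. For $1\le j\le m$ put
\[ \mathsf d_j=\sum_{a,b}E_{ab}^{(j)}\frac{\partial}{\partial M_{ba}}, \]
where $E_{ab}^{(j)}$ is a matrix unit acting on the $j$-th factor of $(\C^N)^{\otimes m}$. For a diagonal matrix $h$ and a number $\varepsilon\neq0$, define
\[ T_\nu=(\varepsilon+\mathsf d_1)\cdots(\varepsilon+\mathsf d_m)\,s_\nu(M)\big|_{M=h}\ \in\End\bigl((\C^N)^{\otimes m}\bigr). \]
Note that $T_\emptyset=\varepsilon^m$. We use the following theorem of Alexandrov, Leurent, Tsuboi and Zabrodin.

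\begin{theorem}[{\cite[\S\S4.1--4.2]{ALTZ}; see also \cite[Theorem 4.1]{KMT}}]\label{thm:ALTZ}
The operators $T_\nu$ commute. Their eigenvalues $\theta_\nu$ on a common eigenvector satisfy the Pl\"ucker relations. That is, there are vectors $f_0,f_1,\ldots\in\C^N$ such that
\[ \theta_\nu=\det(f_{\nu_1+N-1},f_{\nu_2+N-2},\dots,f_{\nu_N})\quad\text{whenever }\ell(\nu)\le N. \]
\end{theorem}

In \cite{ALTZ} the second assertion takes the equivalent form that $\sum\theta_\nu s_\nu$ is a tau function of the KP hierarchy. If the $\theta_\nu$ are real, the $f_i$ may be chosen real, by putting the matrix $(f_0,f_1,\dots)$ in echelon form. The Cauchy--Binet formula, applied to $f=\sum f_iz^i$, then shows that $\sum_\nu\theta_\nu s_\nu(z_1,\dots,z_N)$ is determinantal.

\begin{proof}[Proof of Theorem \ref{thm:pd}]
Take $N\ge\max(m,\ell(\lambda))$, $h=\diag(c_1,\dots,c_m,0,\dots,0)$ and $\varepsilon>0$. Consider the operator-valued series
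\[ K(z)=\prod_{i=1}^N\det(1-z_ih)\cdot\sum_\nu T_\nu\,s_\nu(z_1,\dots,z_N). \]
Write $M=h+A$ and $D_i=z_i(1-z_ih)^{-1}$. The matrix $D_i$ is diagonal, and its $j$-th entry is $\varphi_{c_j}(z_i)$ for $j\le m$. By the Cauchy identity, $K(z)=(\varepsilon+\mathsf d_1)\cdots(\varepsilon+\mathsf d_m)\,\Omega\,|_{A=0}$, where
\[ \Omega=\prod_i\det(1-D_iA)^{-1}=\exp\Bigl(\sum_{s\ge1}\frac1s\sum_i\tr\bigl((D_iA)^s\bigr)\Bigr). \]
In each monomial of $\Omega$ in the entries of $A$, the row indices and the column indices form the same multiset. Hence $K(z)$ preserves the real span $U$ of the vectors $e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(m)}$, $\sigma\in S_m$. Moreover, if $\pi$ is a permutation of a set $J\subseteq\{1,\dots,m\}$, then the coefficient of $\prod_{j\in J}A_{j,\pi(j)}$ in $\Omega$ is $P_{c_J}(\pi)$, where $c_J=(c_j)_{j\in J}$. So the matrix of $K(z)|_U$ is $(P^\varepsilon(\tau\sigma^{-1}))_{\sigma,\tau}$, with
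\begin{equation}\label{E:Peps}
P^\varepsilon(\pi)=\sum_{J:\ \pi\in S_J}\varepsilon^{m-|J|}P_{c_J}(\pi|_J).
\end{equation}
Here $S_J\subseteq S_m$ is the subgroup fixing every element outside $J$.

This matrix is real and symmetric. The scalar factor in $K(z)$ is invertible, so the $T_\nu$ also preserve $U$ and are real symmetric on it. Since they commute, $U$ has an orthonormal basis of common eigenvectors. Let $F(z)$ be the eigenvalue of $K(z)$ on one of them. By Theorem \ref{thm:ALTZ}, $F$ is determinantal, as the scalar factor only multiplies $f(z)$ by $\det(1-zh)$. Also $F(0)=\varepsilon^m>0$.

A positive definite function on a subgroup remains positive definite when extended by zero. So Proposition \ref{prop:rect} and \eqref{E:Peps} show that $g_\kappa(K|_U)$ is semidefinite for every rectangle $\kappa$ with at most $N$ rows. Hence $g_\kappa(F)\ge0$ for these rectangles, and Proposition \ref{prop:TP} gives $g_\lambda(F)\ge0$.

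This applies to every vector of the eigenbasis. Thus the matrix $g_\lambda(K|_U)=\bigl(g_\lambda(P^\varepsilon(\tau\sigma^{-1}))\bigr)$ is semidefinite. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\section{Effectivity of Todd classes}\label{s:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $m=|\mu|>0$, let $\chi^\mu$ be the irreducible character of $S_m$ indexed by $\mu$, and put
\[ W(c)=\frac1{m!}\sum_{\pi\in S_m}\chi^\mu(\pi)\,g_\lambda(P_c(\pi)). \]
Characters are positive definite, and the trace of a product of two semidefinite matrices is nonnegative. Thus $W\ge0$ on $[0,1]^m$ by Theorem \ref{thm:pd}. By \eqref{E:log}, the integral of $P_c(\pi)$ over $[0,1]^m$ is the power sum in $x_1,\dots,x_k$ indexed by the cycle type of $\pi$. The Frobenius formula and \eqref{E:ag} give
\[ a_{\mu,\lambda}(0)=\int_{[0,1]^m}W(c)\,dc\ \ge0. \]

For strict positivity, it suffices to show that the polynomial $W$ is not identically zero. On the diagonal, $W(t,\dots,t)=g_\lambda\bigl(s_\mu(\varphi_t(z_1),\dots,\varphi_t(z_k))\bigr)$. Since $\Delta(\varphi_t(z))=\Delta(z)\prod_i(1-tz_i)^{1-k}$, Lemma \ref{lem:g}(a) gives
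\[ W(t,\dots,t)=\det\Bigl([z^{\lambda_i-\mu_j+j-i}]\,(1-z)^{1-i}(1-tz)^{j-1-\mu_j}\Bigr)_{1\le i,j\le k}. \]
The $(1,j)$ entry is a constant multiple of $t^{\lambda_1-\mu_j+j-1}$, and these exponents increase strictly with $j$. So the coefficient of $t^{\lambda_1-\mu_1}$ is
\[ \binom{\lambda_1-1}{\mu_1-1}\det\Bigl([z^{\lambda_i-\mu_j+j-i}](1-z)^{1-i}\Bigr)_{2\le i,j\le k}. \]
The binomial coefficient is positive because $1\le\mu_1\le\lambda_1$. By the flagged Jacobi--Trudi formula \cite{Wachs}, the determinant counts the semistandard fillings of rows $2,\dots,k$ of $\lambda/\mu$ whose entries in row $i$ lie in $\{1,\dots,i-1\}$. One such filling puts $i-1$ in every box of row $i$. Hence $W\neq0$.

(b) By \eqref{E:dual}, $t_{\mu,\lambda}=\sum_{\mu\subseteq\nu\subseteq\lambda}a_{\mu,\nu}(0)$. All terms are nonnegative by (a) and \eqref{E:push}, and $a_{\mu,\mu}=1$.

(c) Since $X_\lambda$ is Cohen--Macaulay, Serre duality shows that the components of dimension $m$ of $td_*(\omega_{X_\lambda})$ and of $td_*(\cO_{X_\lambda})$ differ by the factor $(-1)^{|\lambda|-m}$. By \S\ref{ss:Hirz}, the polynomial $(1+y)^{|\mu|}a_{\mu,\lambda}(y)$ therefore has degree at most $|\lambda|$, and its coefficient of $y^{|\lambda|}$ is $(-1)^{|\lambda|-|\mu|}t_{\mu,\lambda}$. This is nonzero by (b).
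\end{proof}

The theorem also determines the signs of some coefficients in the complete flag manifold.

\begin{corol}
Let $u\le w$ in $S_n$, and suppose that $u$ has at most one descent. The coefficient of $[X(u)]$ is nonnegative in $Td_{0,*}(X(w)^\circ)$, and is at least $1$ in $td_*(\cO_{X(w)})$.
\end{corol}
\begin{proof}
The class dual to $[X(u)]$ is the pull-back of a Schubert class from a Grassmannian. So the first claim follows from \eqref{E:push} and Theorem \ref{thm:main}(a). Summing over the cells of $X(w)$ gives the second.
\end{proof}

\begin{example}
For $\lambda=(2,2)$ and $m=2$, the function in Theorem \ref{thm:pd} has the value $1-(c_1-c_2)^2$ at the identity and $1-c_1-c_2$ at the transposition. The eigenvalues of its matrix are
\[ c_1(1-c_1)+c_2(1-c_2)+2(1-c_1)(1-c_2),\qquad c_1(1-c_1)+c_2(1-c_2)+2c_1c_2. \]
Both have integral $5/6$ over the unit square. This gives the middle coefficients in
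\[ Td_{0,*}(X_{22}^\circ)=[X_{22}]+[X_{21}]+\tfrac5{12}\bigl([X_2]+[X_{11}]\bigr)+\tfrac16[X_1]. \]
Pairing this class with $e^{tH}$ gives $t(t+1)^2(t+2)/12=\chi(\Gr(2,4),\cO(t-1))$, as it should.
\end{example}

\section{The parameter $y$ and the Chevalley formula}\label{s:y}
We now prove Theorem \ref{thm:chev}. At $y=0$, passing from the Chevalley coefficients to the degrees amounts to the reduction to linear terms of order polynomials used in \cite{FMP}.

Let $q=-y\ne1$ be real, and put $\eta_i=e^{(1-q)x_i}\in H^*(\Fl(n);\R)$. Then $Td_y(T_{p_j})=(x_j-x_{j+1})(\eta_j-q\eta_{j+1})/(\eta_j-\eta_{j+1})$, so
\begin{equation}\label{E:T}
\sT_j=q\,s_j+\nabla_j,\qquad \nabla_jf=(1-q)\,\eta_{j+1}\frac{f-s_jf}{\eta_j-\eta_{j+1}}.
\end{equation}
The quotients are taken in $\R[[x_1,\dots,x_n]]$ before passing to cohomology. As operators, $\sT_j\circ f=(s_jf)\,\sT_j+\nabla_j(f)$. The quadratic relation gives
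\begin{equation}\label{E:Tinv}
(\sT_j+1-q)\,\sT_u=\begin{cases}\sT_{s_ju}+(1-q)\sT_u&\text{if }s_ju>u,\\ q\,\sT_{s_ju}&\text{if }s_ju<u.\end{cases}
\end{equation}

\subsection{The range $-1\le y\le0$}
Assume $0\le q<1$. For $t\in[0,1]$ and $I\subseteq\{1,\dots,n\}$, put
\[ A_i=\frac{\eta_i}{1-t+t\eta_i},\qquad B_i=\frac1{1-t+t\eta_i},\qquad C_I=\sum_{i\in I}(A_i-B_i). \]
Then $\int_0^1C_I\,dt=(1-q)\sum_{i\in I}x_i$. From \eqref{E:T} we obtain the operator identities
\begin{equation}\label{E:rules}
\begin{aligned}
\sT_jA_j&=A_{j+1}\sT_j+(1-q)(1-t)B_jA_{j+1},\\
\sT_jB_{j+1}&=B_j\sT_j+(1-q)\,t\,B_jA_{j+1},\\
\sT_jA_jB_{j+1}&=B_jA_{j+1}(\sT_j+1-q),\\
\sT_jC_I&=C_{s_jI}\sT_j+(1-q)B_jA_{j+1}\qquad(j\in I,\ j+1\notin I).
\end{aligned}
\end{equation}
Write $A_P=\prod_{i\in P}A_i$ and $B_Q=\prod_{i\in Q}B_i$.

\begin{lemma}\label{lem:move}
Let $w\in S_n$ be increasing on $\{1,\dots,k\}$ and on $\{k+1,\dots,n\}$, and let $I=w\{1,\dots,k\}$. Then
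\[ \sT_w\,C_{\{1,\dots,k\}}=C_I\,\sT_w+(1-q)\sum_{P,Q,u}b_{P,Q,u}(t)\,A_PB_Q\,\sT_u, \]
where the $b_{P,Q,u}$ are polynomials that are nonnegative on $[0,1]$. The sum is over triples such that $P\subseteq I$, $Q\cap I=\emptyset$, $u<w$, and $u^{-1}(i)=w^{-1}(i)$ for all $i\notin P\cup Q$.
\end{lemma}
\begin{proof}
The claim is trivial for $w=\mathrm{id}$. Every other $w$ as in the statement is reached by steps $w\mapsto s_jw>w$ with $j\in I$ and $j+1\notin I$. So we multiply the formula for $w$ on the left by such a $\sT_j$. By \eqref{E:rules}, its first term becomes $C_{s_jI}\sT_{s_jw}+(1-q)B_jA_{j+1}\sT_w$, which has the required form.

Consider a term $A_PB_Q\sT_u$. The factors with indices other than $j$ and $j+1$ commute with $\sT_j$. If $j\in P$ and $j+1\in Q$, then the third identity of \eqref{E:rules} and \eqref{E:Tinv} give nonnegative coefficients. In all other cases we claim that $s_ju>u$, that is, $u^{-1}(j)<u^{-1}(j+1)$.

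If $j\notin P$, then $a:=u^{-1}(j)=w^{-1}(j)\le k$. Since $u\le w$,
\[ \max u\{1,\dots,a\}\le\max w\{1,\dots,a\}=j, \]
so $u^{-1}(j+1)>a$. If $j+1\notin Q$, then $a:=u^{-1}(j+1)=w^{-1}(j+1)>k$ and
\[ \min u\{a,\dots,n\}\ge\min w\{a,\dots,n\}=j+1, \]
so $u^{-1}(j)<a$. This proves the claim. Thus $\sT_j\sT_u=\sT_{s_ju}$, and \eqref{E:rules} again gives nonnegative coefficients.

Each resulting triple is $(s_jP,s_jQ,s_ju)$ or $(s_jP\cup\{j+1\},\,s_jQ\cup\{j\},\,u)$. Both satisfy the stated conditions for $s_jw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chev}(a)]
Let $w$ be the minimal permutation with $p(X(w)^\circ)=X_\lambda^\circ$. Apply Lemma \ref{lem:move} to $p^*f$, where $f\in H^*(\Gr(k,n))$, and set $x=0$. Then $C_I=0$ and $A_i=B_i=1$. Integrate over $t$ and divide by $1-q$. By \eqref{E:dualrec},
\[ \langle Td_{y,*}(X_\lambda^\circ),Hf\rangle=\sum_{P,Q,u}\Bigl(\int_0^1b_{P,Q,u}\,dt\Bigr)\,\langle p_*Td_{y,*}(X(u)^\circ),f\rangle. \]
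Now \eqref{E:push} gives $N_{\nu,\lambda}(y)\ge0$ for $-1<y\le0$. The matrix $(a_{\mu,\lambda}(y))$ is unitriangular, so the $N_{\nu,\lambda}$ are polynomials in $y$. The case $y=-1$ follows by continuity.
\end{proof}

\subsection{The range $y<-1$}
\begin{lemma}\label{lem:inv}
Let $y<-1$ and $q=-y$. There are numbers $r_\nu\ge0$, with $r_\lambda>0$, such that
\[ a_{\mu,\lambda}(y)=q^{|\lambda|-|\mu|}\sum_{\mu\subseteq\nu\subseteq\lambda}r_\nu\,a_{\mu,\nu}(1/y)\quad\text{for all }\mu\subseteq\lambda. \]
\end{lemma}
\begin{proof}
Let $\sT_j'$ be the operator $\sT_j$ for the parameter $1/q$, and let $\Theta$ be the automorphism $x_i\mapsto qx_i$. Then $\Theta(e^{(1-1/q)x_i})=\eta_i^{-1}$, and \eqref{E:T} gives
\[ \sT_j=q\,\Theta\,(\sT_j'+1-1/q)\,\Theta^{-1}. \]
By \eqref{E:Tinv} for the parameter $1/q$, it follows that $\sT_w=q^{\ell(w)}\,\Theta\bigl(\sum_{u\le w}r'_u\sT'_u\bigr)\Theta^{-1}$ with $r'_u\ge0$ and $r'_w=1$. Take $w$ as in the previous proof, apply this identity to $s_\mu(x_1,\dots,x_k)$, and use \eqref{E:dualrec} and \eqref{E:push}.
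\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chev}(b)]
If $\lambda/\nu$ is a single box, then $N_{\nu,\lambda}=1$ by the ordinary Chevalley formula. For $-1\le y<0$, applying (a) $m$ times and then \eqref{E:push} gives
\[ \int H^m\cap Td_{y,*}(X_\lambda^\circ)\ge(-y)^{|\lambda|-m}>0. \]
The case $y<-1$ follows by Lemma \ref{lem:inv}.
\end{proof}

\begin{example}\label{ex:21}
For $\lambda=(2,1)$ we have $N_{(2),\lambda}=N_{(1,1),\lambda}=1$, $N_{(1),\lambda}=0$, and
\[ N_{\emptyset,\lambda}=\int_0^1\bigl(q+(1-q)t\bigr)\bigl(q+(1-q)(1-t)\bigr)\,dt=\frac{1-4y+y^2}6. \]
The Hirzebruch class is
\[ Td_{y,*}(X_{21}^\circ)=[X_{21}]+\frac{1-3y}2\bigl([X_2]+[X_{11}]\bigr)+\frac{1-4y+13y^2}6[X_1]-y^3[X_\emptyset]. \]
\end{example}

\section{Other flag manifolds, and a conjecture}\label{s:other}
\subsection{Failure of effectivity}
Theorem \ref{thm:main}(a) does not extend to complete flags in type A, and Theorem \ref{thm:chev}(b) does not extend to all maximal parabolic subgroups. In both examples the negative sign comes from the Bernoulli number $-1/30$, as it does in Stanley's example of an order polynomial with a negative coefficient (see \cite[\S2]{FMP}).

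\begin{example}
In $\Fl(6)$, let $X(w)$ be the Schubert variety of flags with $F_4$ contained in a fixed hyperplane; thus $w=543261$. It is the zero locus of a regular section of $F_4^*$. Let $\rho=\frac12c_1(\Fl(6))$. The Todd class of $\Fl(6)$ is $e^\rho$, since the remaining factor is symmetric in the $x_i$. Moreover $\ch(\cO_{X(w)}(-\partial X(w)))=e^\rho\ch(\omega_{X(w)})$; see \cite{Brion}. By adjunction,
\[ Td_{0,*}(X(w)^\circ)=e^{2\rho}\ch(\omega_{X(w)})=\prod_{i=1}^4(e^{x_i}-1). \]
The coefficient of the Schubert class $s_{2222}(x_1,\dots,x_4)$ in this product equals that of $s_{1111}$ in $\prod_i(e^{x_i}-1)/x_i$. By the Cauchy identity, it is
\[ [x^4]\,\frac{x}{1-e^{-x}}=-\frac1{720}. \]
So $Td_{y,*}(X(w)^\circ)$ is not effective for $y$ near $0$.
\end{example}

\begin{example}
Let $\mathrm{OG}(3,10)$ be the Grassmannian of isotropic $3$-planes in an orthogonal space of dimension $10$, and let $E$ be its Borel-fixed point. Consider the Schubert variety
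\[ X=\{U:\ \dim(U\cap E)\ge2,\ U\subseteq E^\perp\}. \]
In the Pl\"ucker embedding it is the cone with vertex $E$ over the Segre variety $\PP^2\times\PP^1\times\PP^1$. Its boundary is a reduced hyperplane section. Hence, for integers $t\ge1$,
\[ \int e^{tH}\cap Td_{0,*}(X^\circ)=\chi(\cO_X(t-1))=\sum_{j=1}^t\binom{j+1}2j^2. \]
The linear coefficient of this polynomial in $t$ is $-1/60$. So $\int H\cap Td_{y,*}(X^\circ)<0$ for $y$ near $0$.
\end{example}

\subsection{The remaining values of $y$}
For Grassmannians we expect a common generalization of Huh's theorem and of Theorem \ref{thm:main}.

\begin{conj}\label{conj}
For every Schubert cell in a Grassmannian and every real $y\le0$, the class $Td_{y,*}(X_\lambda^\circ)$ is effective.
\end{conj}

By Lemma \ref{lem:inv} it suffices to treat $-1\le y\le0$. The two endpoints are \cite{Huh} and Theorem \ref{thm:main}(a). Theorem \ref{thm:chev}(b) proves the resulting inequalities on degrees for all $y$. The conjecture does not follow by expanding the motivic Chern class in the basis $\cI_\nu$: by Example \ref{ex:21}, the coefficient of $\cI_{(1)}$ in $MC_y(X_{21}^\circ)$ is $y(1+y)(1+4y)$, which is negative for $-1/4<y<0$.

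The two counterexamples above concern cells. We do not know whether the Todd class of every Schubert \emph{variety} in $G/P$ is effective. In type A this would imply that the Hilbert polynomials of Schubert varieties have nonnegative coefficients, as conjectured by Alexandersson and Alhajjar \cite{AA}.

\end{document}
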